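# Bayesian nonlinear inverse problems without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small noise asymptotics of posterior distributions in nonlinear inverse problems with Gaussian priors, without assuming that the forward map is injective or stable. The posterior satisfies a Laplace principle, governed by the Tikhonov functional plus a spectral functional of the linearised forward map. In mildly ill-posed problems the extra term decides between solutions: the posterior gives exponentially small mass to a neighbourhood of every solution at which a certain Weyl coefficient exceeds its infimum over the smooth solutions. On the other hand, the posterior can be consistent at prior-almost every truth in problems that are not identifiable. We illustrate both effects with elliptic differential equations. In a bilinear problem we identify the limit, the balanced factorisation of the data, whatever the true factors are. This wrong limit persists after adding an observation that makes the problem identifiable and Hölder stable.

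## 1. Introduction

Many inverse problems ask for the coefficients of a differential equation, given a noisy version of its solution. We consider the model

$$Y^{(n)}=A(f)+\frac1{\sqrt n}\,\xi, \tag{1.1}$$

where $A:\mathbb B\to G$ is a known, nonlinear map from a separable Banach space into a separable Hilbert space, and $\xi$ is Gaussian white noise indexed by $G$. We identify the observation with its coordinates in an orthonormal basis of $G$, and assume that it is generated by a true parameter $f_0$. Even without noise it determines only $y=A(f_0)$, and hence the *solution set*

$$\mathcal F=\{f\in\mathbb B: A(f)=y\}.$$

Given a prior $\Pi$, the posterior distribution is

$$\Pi_n(S\mid Y^{(n)})=\frac{Z_n(S)}{Z_n(\mathbb B)},\qquad Z_n(S)=\int_S\frac{p_f^{(n)}}{p_{f_0}^{(n)}}(Y^{(n)})\,d\Pi(f),$$

where $p_f^{(n)}$ is the density of the observation. We ask where this measure puts its mass as $n\to\infty$.

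For linear, injective maps, contraction rates were derived by Knapik et al. (2011), Agapiou et al. (2013) and Ray (2013). Our starting point is Gugushvili et al. (2020), who link the operator to the prior only through a scale of smoothness classes. For nonlinear maps the available theory combines contraction of $A(f)$ with a stability estimate for the inverse of $A$; see Vollmer (2013), Giordano and Nickl (2020), Monard et al. (2021) and Nickl (2023). These estimates hold on bounded sets, and for this reason Gaussian priors are usually shrunk by a factor that depends on $n$, or truncated, as in the recent adaptive results of Giordano and Szabó (2026).

This theory does not apply when $\mathcal F$ has more than one element. Yet the ability to describe non-uniqueness is a principal argument for the Bayesian approach (Stuart, 2010). Two answers suggest themselves. In regular finite-dimensional models the posterior spreads over $\mathcal F$, according to a conditional version of the prior (Hwang, 1980; Poirier, 1998; see also Bochkina and Green, 2011). Alternatively, since the posterior mode minimises the Tikhonov functional (Dashti et al., 2013), one may expect solutions of small norm to be favoured.

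We show that in infinite dimensions neither answer is correct in general. Our main result, Theorem 3.1, gives matching upper and lower bounds on $-\log Z_n(S)$ in terms of the infimum over $S$ of

$$J_n(h)=\frac n2\|A(h)-y\|_G^2+\frac12\|h\|_{\mathbb H}^2+\frac12\operatorname{Trace}\psi(nK_h),\qquad \psi(x)=\log(1+x)-\frac x{1+x}. \tag{1.2}$$

Here $\mathbb H$ is the reproducing kernel Hilbert space of the prior, and $K_h$ is the prior covariance operator of the forward map linearised at $h$. The theorem needs only that $A$ has a locally Lipschitz derivative and that the prior is smooth enough. In mildly ill-posed problems the last term of (1.2) grows like $n^pW(h)$, where $W(h)$ is the coefficient in Weyl's law for $K_h$. This has three consequences.

1. *The posterior discriminates between solutions that the data cannot distinguish.* The posterior odds of two smooth solutions are exponential in $n^p$, in favour of the one with smaller $W$, at which the experiment is less informative (Theorem 4.1). In a bilinear problem the posterior contracts at a polynomial rate to the wrong functions (Theorem 6.1).
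2. *Identifiability is not necessary for consistency at truths drawn from the prior* (Theorem 5.1). For instance, the posterior then recovers both the potential and the source of an elliptic equation from a single solution.
3. *Identifiability and stability are not sufficient for consistency at smooth truths.* A fixed Gaussian prior of arbitrarily high smoothness can converge to the wrong function in a Hölder stable, quadratic problem (Theorem 6.2). The need to control the size of the posterior draws in the existing theory is therefore not an artefact of its proofs.

The mechanism has several precedents. The last term of (1.2) is an Occam factor in the sense of MacKay (1992). In finite-dimensional singular models, such factors drive the posterior to the most singular solutions (Watanabe, 2009). Related effects appear in blind deconvolution (Levin et al., 2009), in the choice of hyperparameters (Szabó et al., 2013), and as 'order by disorder' in statistical physics (Villain et al., 1980). Our proof conditions on a set of variables of low entropy, as in Chatterjee and Dembo (2016), and integrates out the others in a Gaussian approximation, as in Rue et al. (2009). The second consequence is related to the recovery of the local strength of a Gaussian field from one realisation (Baxter, 1956; Lassas et al., 2008; Caro et al., 2019). The third is in the spirit of Diaconis and Freedman (1986). We are not aware of an earlier Laplace principle for the model (1.1) with an infinite-dimensional prior that includes the last term of (1.2).

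Section 2 contains the assumptions and examples, and Section 3 the general theorem. We apply it to smooth truths in Section 4, to truths drawn from the prior in Section 5, and to the bilinear problem in Section 6. Section 7 comments on the scope of the results. The remaining proofs are in Section 8, and two appendices collect the tools.

**Notation 1.1.** The symbols $\lesssim$ and $\simeq$ denote inequality and equality up to constants that do not depend on the asymptotic parameter. We write $B(f,r)$ for an open ball in $\mathbb B$, and $S^r$ for the union of the balls $B(f,r)$ with $f\in S$. The singular values of a compact operator $D$ are $s_1(D)\ge s_2(D)\ge\cdots$, and $N(t;D)=\#\{j:t\,s_j(D)^2>1\}$.

## 2. Setup

*Gaussian priors.* The prior is the law of a centred Gaussian element $F=\sum_iZ_i\phi_i$ of $\mathbb B$, where $(\phi_i)$ is an orthonormal basis of $\mathbb H$ and the $Z_i$ are independent standard normal. Let $\mathbb H_k$ be the span of $\phi_1,\dots,\phi_k$, and put

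$$\ell_k^2=\mathrm E\Big\|\sum_{i>k}Z_i\phi_i\Big\|_{\mathbb B}^2,\qquad k\ge0 .$$

The closed unit ball of $\mathbb H$ is compact in $\mathbb B$. For $w\in\mathbb H$ orthogonal to $\mathbb H_k$ and for $T\ge1$,

$$\|w\|_{\mathbb B}\le\ell_k\|w\|_{\mathbb H},\qquad \Pr\Big(\Big\|\sum_{i>k}Z_i\phi_i\Big\|_{\mathbb B}>4\ell_k\sqrt T\Big)\le e^{-4T}. \tag{2.1}$$

The second bound is Borell's inequality. See Ghosal and van der Vaart (2017, Chapter 11 and Appendix I) for these facts.

*The forward map.* The following is assumed throughout.

**Assumption 2.1** (Differentiability). The map $A$ has a Fréchet derivative $A'_f$. For every $R$ there is a finite $M(R)$ such that $\|A_f'\|\le M(R)$ and $\|A'_f-A'_g\|\le M(R)\|f-g\|_{\mathbb B}$ whenever $\|f\|_{\mathbb B},\|g\|_{\mathbb B}\le R$.

The restriction $D_f:\mathbb H\to G$ of $A'_f$ is Hilbert–Schmidt, and $K_f=D_fD_f^*$ is the covariance operator of $A'_fF$. We write $\Psi(D)=\sum_j\psi(s_j(D)^2)$, so that the last term of (1.2) is $\frac12\Psi(\sqrt nD_h)$. We set $J_n=\infty$ outside $\mathbb H$.

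In Sections 4 and 5 we also need the following.

**Assumption 2.2** (Mild ill-posedness). For some $p\in(0,1)$, with $\|D\|_*=\sup_jj^{1/(2p)}s_j(D)$:

1. $\ell_k\lesssim k^{-a}$ for some $a>(1+1/p)/4$;
2. $\|D_f\|_*<\infty$ for every $f$, and $\|D_g-D_f\|_*\to0$ as $g\to f$ in $\mathbb B$;
3. the limit $W(f)=\lim_{t\to\infty}t^{-p}N(t;D_f)$ exists for all $f$ in a dense subset of $\mathbb B$.

By Lemma B.2 the *Weyl coefficient* $W$ then exists everywhere and is continuous. Moreover,

$$\tfrac12n^{-p}\,\Psi(\sqrt nD_{g_n})\to c_pW(f)\quad\text{whenever } g_n\to f,\qquad c_p=\frac{(1-p)\pi}{2\sin\pi p}. \tag{2.2}$$

We write $f\sim g$ if $s_j(K_f-K_g)=o(j^{-1/p})$, that is, if $K_f$ and $K_g$ agree to leading order.

**Example 2.3** (Sobolev scales). Equip the torus $\mathbb R^d/2\pi\mathbb Z^d$ with the uniform probability measure $dx$. Let $(H_s,\|\cdot\|_s)$ be the Sobolev scale generated by $L=(I-\nabla^2)^{1/2}$. Give the components of $f$ independent Matérn priors with covariance $L^{-2\alpha}$, and take $\mathbb B=H_s$ in each component. Then $\mathbb H=H_\alpha$ and $\ell_k\simeq k^{1/2-(\alpha-s)/d}$.

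Suppose that $f\mapsto A_f'$ is continuous from $\mathbb B$ into the bounded operators $H_{-\gamma}\to G$, for some $\gamma\ge0$. This is the upper half of the smoothing condition of Gugushvili et al. (2020); we impose no lower bound. Then the first two parts of Assumption 2.2 hold with

$$p=\frac d{2\alpha+2\gamma},\qquad\text{provided that}\quad \alpha>2s+\gamma+\frac{3d}2 .$$

For the third part we use the theorem of Birman and Solomyak (1977); see also Ponge (2023). If $K$ is a classical pseudodifferential operator of order $-d/p$ on the torus with principal symbol $\sigma$, not necessarily elliptic, then

$$\lim_{t\to\infty}t^{-p}\,\#\{j:t\,s_j(K)>1\}=\frac1d\int\!\!\int_{|\zeta|=1}|\sigma(x,\zeta)|^p\,d\zeta\,dx. \tag{2.3}$$

Suppose that $K_f$ is such an operator for smooth $f$, with a symbol $\sigma_f$ that extends continuously to $f\in\mathbb B$, uniformly on $|\zeta|=1$. Then $W(f)$ is the right side of (2.3) with $\sigma=\sigma_f$. By approximation (Lemma B.2), formula (2.3) also holds for $K_f-K_g$, for all $f,g\in\mathbb B$. Hence $f\sim g$ if and only if $\sigma_f=\sigma_g$.

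**Example 2.4** (Darcy flow without sources). Let the permeability be $\kappa=\kappa_0+e^f$, for a known $\kappa_0>0$. Let $A(f)=u\in G=H_0$ be the mean zero solution of

$$\nabla\cdot(\kappa v)=0,\qquad v=e_1+\nabla u,$$

on the torus, where $e_1$ is the imposed mean pressure gradient. The map $A$ is not injective, since multiples of $\kappa$ give the same $u$. We have $A'_fh=(-\nabla\cdot\kappa\nabla)^{-1}\nabla\cdot(e^fhv)$.

For $s>d/2+1$, the Schauder estimates show that $f\mapsto e^fv\in C^1$ is bounded and Lipschitz on balls of $\mathbb B$. By elliptic regularity and duality, the same is true of $(-\nabla\cdot\kappa\nabla)^{-1}$, as an operator from the mean zero elements of $H_{-2}$ to $H_0$. Thus Example 2.3 applies with $\gamma=1$, and

$$\sigma_f(x,\zeta)=\Big(1-\frac{\kappa_0}{\kappa}\Big)^2\frac{(v\cdot\zeta)^2}{|\zeta|^{2\alpha+4}},\qquad W(f)=\mathrm{const}\cdot\int\Big(1-\frac{\kappa_0}\kappa\Big)^{2p}|v|^{2p}\,dx .$$

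**Example 2.5** (Potential and source). For $f=(\theta,g)$, let $A(f)=u\in H_0$ solve $-\nabla^2u+e^\theta u=g$. Given $u$, the function $\theta$ is arbitrary. We have $A'_f(\dot\theta,\dot g)=(-\nabla^2+e^\theta)^{-1}(\dot g-e^\theta u\,\dot\theta)$. For $s>d/2+2$ the same arguments show that Example 2.3 applies with $\gamma=2$. With $v_d$ the volume of the unit ball,

$$\sigma_f(x,\zeta)=\frac{1+e^{2\theta}u^2}{|\zeta|^{2\alpha+4}},\qquad W(f)=v_d\int(1+e^{2\theta}u^2)^p\,dx .$$

## 3. General Result

The theorem has three free parameters: a level $T$ up to which $J_n$ is resolved, a radius $R$, and a number $k$ of coordinates that are treated nonlinearly. Given $n,T\ge1$, $R>0$, $k\in\mathbb N$ and $M\ge\max(1,\ell_0,M(R+7))$, define

$$\rho=\ell_k\sqrt T+n^{-1/2},\qquad \Delta=k\log(9nMT)+nM^2\rho^4,\qquad \Gamma=C\sqrt{T\Delta}. \tag{3.1}$$

In applications $T$ is of the order of $\inf J_n$, and $k$ is chosen so that $\rho\to0$ and $\Gamma=o(T)$.

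**Theorem 3.1** (Laplace principle). *There is a universal constant $C$ for which the following is true. Suppose that Assumption 2.1 holds, that $\rho\le1$ and that $\Gamma\le T/10$. Then, for every $f_0\in\mathbb B$, each of the following statements has probability at least $1-5e^{-\Delta}$ under $f_0$.*

*(i) For a given Borel set $S$ contained in $\{f:\|f\|_{\mathbb B}\le R\}$,*
$$-\log Z_n(S)\ge\min\Big(T,\ \inf_{S^{7\rho}}J_n\Big)-\Gamma .$$

*(ii) For a given $h$ with $\|h\|_{\mathbb B}\le R$ and $J_n(h)\le T$,*
$$-\log Z_n\big(B(h,7\rho)\big)\le J_n(h)+\Gamma .$$

*(iii) If $R\ge4\ell_0\sqrt T$ and $J_n^*:=\inf J_n\le T/2$, then*
$$\Pi_n\Big(\{h:J_n(h)\le J_n^*+4\Gamma\}^{7\rho}\ \Big|\ Y^{(n)}\Big)\ge1-2e^{-\Gamma}.$$

*Proof.* Put $\eta=\sqrt{\Delta/T}$, so that $\Delta\le\Delta/\eta=\eta T$ and $\sqrt T\le\eta T$. Since $\eta\le1/(10C)$, we may assume that $\eta$ is smaller than any given universal constant. Constants implied by $O$ are universal.

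Let $P_m$ be the law of $m+\xi$, and put $m_f=\sqrt n(A(f)-y)$. The observation $\sqrt n(Y^{(n)}-y)$ has law $P_{m_f}$ under $f$, and law $P_0$ under $f_0$. The variable $Z_n(S)$ is the density of $Q_S=\int_SP_{m_f}\,d\Pi(f)$ relative to $P_0$.

*Step 1: linearisation.* Write $F=U+V$, where $U=\sum_{i\le k}Z_i\phi_i$. For $u\in\mathbb H_k$, let $\bar D_u$ be the restriction of $\sqrt nD_u$ to $\mathbb H_k^\perp$. The law
$$\bar P_u=\mathrm E\,P_{m_u+\sqrt nA_u'V}$$
is Gaussian, with mean $m_u$ and covariance $I+\bar D_u\bar D_u^*$. For $w\in\mathbb H_k^\perp$ define
$$\bar J(u,w)=\tfrac12\big(\|m_u+\bar D_uw\|_G^2+\|u\|_{\mathbb H}^2+\|w\|_{\mathbb H}^2+\Psi(\bar D_u)\big),\qquad \bar J(u)=\min_w\bar J(u,w).$$
By Lemma A.2, the variable $\Lambda_u=-\log d\bar P_u/dP_0$ concentrates under $P_0$ around $\mathcal E_u=\bar J(u)-\frac12\|u\|_{\mathbb H}^2$.

Suppose that $\|w\|_{\mathbb H}^2\le2T$, and that $u$ and $h=u+w$ have $\mathbb B$-norm at most $R+7$. Then $\|w\|_{\mathbb B}\le\sqrt2\rho$ by (2.1), and hence
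$$\|m_h-m_u-\bar D_uw\|_G\le\sqrt nM\rho^2\le\sqrt\Delta .$$
Let $\tilde D$ be the restriction of $\sqrt nD_h$ to $\mathbb H_k^\perp$. Then
$$\|\tilde D-\bar D_u\|_{HS}^2=n\,\mathrm E\|(A_h'-A'_u)V\|_G^2\le2nM^2\rho^2\ell_k^2\le2\Delta .$$
By Lemma B.1(ii), $0\le\Psi(\sqrt nD_h)-\Psi(\tilde D)\le k\log(1+nM^4)\le4\Delta$. Lemma B.1(i) and the triangle inequality in $\mathbb R^3$ now show that $\sqrt{J_n(h)}$ and $\sqrt{\bar J(u,w)}$ differ by $O(\sqrt\Delta)$. Therefore
$$|J_n(u+w)-\bar J(u,w)|=O(\eta T)\quad\text{if either of the two is at most }T. \tag{3.2}$$

*Step 2: cells.* Put $\delta=\rho^2/M\in[1/(nM),1]$. For $\|u\|_{\mathbb H}\le4\sqrt T$, define the event
$$\Omega_u=\{\|U-u\|_{\mathbb H}\le\delta,\ \|V\|_{\mathbb B}\le4\rho\}.$$
On this event $\|U-u\|_{\mathbb B}\le\rho^2$ and $\|F-u\|_{\mathbb B}\le5\rho$. If $F$ and $u$ also have norm at most $R+7$, then Taylor's theorem gives
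$$\|m_F-m_u-\sqrt nA_u'V\|_G\le\sqrt nM\big(\rho^2+\tfrac{25}2\rho^2\big)\le14\sqrt\Delta. \tag{3.3}$$
Shift the $k$-dimensional normal law by $u$, and use $\Pr(\|U\|_{\mathbb H}\le\delta)\ge(\delta/(3\sqrt k))^k$. This gives
$$e^{-\|u\|_{\mathbb H}^2/2-\Delta}\le\Pr(\|U-u\|_{\mathbb H}\le\delta)\le e^{-\|u\|^2_{\mathbb H}/2+4\sqrt T}. \tag{3.4}$$
The ball of radius $4\sqrt T$ in $\mathbb H_k$ has a $\delta$-net $\mathcal N$ of cardinality at most $(1+8\sqrt T/\delta)^k\le e^\Delta$. By (2.1) and Gaussian concentration of $\|U\|_{\mathbb H}$, the events $\Omega_u$ with $u\in\mathcal N$ cover all but probability $2e^{-4T}$.

*Step 3: proof of (i).* Let $J_S$ be the minimum in (i). Consider $u\in\mathcal N$ such that $\Omega_u\cap\{F\in S\}$ is nonempty; then $u$ is within distance $5\rho$ of $S$. We claim that $\bar J(u)\ge J_S-O(\eta T)$. This is clear if $\bar J(u)\ge T$. Otherwise the minimising $w$ has $\|w\|_{\mathbb H}^2\le2T$, so that $u+w\in S^{7\rho}$, and (3.2) applies.

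By Lemma A.2, the event
$$E=\bigcap_{u\in\mathcal N}\{\Lambda_u\ge(1-2\eta)\mathcal E_u-2\Delta/\eta\}$$
has $P_0(E^c)\le e^{-\Delta}$. By construction, $\bar P_u(E)\le e^{-(1-2\eta)\mathcal E_u+2\eta T}$. Lemma A.1, (3.3), (3.4) and the independence of $U$ and $V$ give
$$\mathrm E\big[1_{\Omega_u}1_{F\in S}\,P_{m_F}(E)\big]\le\big[\Pr(\|U-u\|_{\mathbb H}\le\delta)\,\bar P_u(E)\big]^{1-\eta}e^{O(\eta T)}\le e^{-(1-3\eta)\bar J(u)+O(\eta T)} .$$
Sum over $u$ and add $2e^{-4T}$. We obtain
$$\int_EZ_n(S)\,dP_0=Q_S(E)\le e^{-J_S+O(\eta T)}.$$
Markov's inequality yields (i), with probability at least $1-2e^{-\Delta}$.

*Step 4: proof of (ii).* Write $h=u+w$ with $u\in\mathbb H_k$ and $w\in\mathbb H_k^\perp$. By (3.2), $\bar J(u)\le J_n(h)+O(\eta T)$. On $\Omega_u$ we have $F\in B:=B(h,7\rho)$.

Let $E$ be any event with $P_0(E)\ge2e^{-\Delta}$. By Lemma A.2, the part of $E$ on which $\Lambda_u\le(1+2\eta)\mathcal E_u+\Delta/\eta$ has $P_0$-probability at least $e^{-\Delta}$. Hence
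$$\bar P_u(E)\ge e^{-\mathcal E_u-O(\eta T)}\ge e^{-2T}.$$
Since $\Pr(\|V\|_{\mathbb B}>4\rho)\le e^{-4T}$, removing this event loses at most half of $\bar P_u(E)$. Together with (3.4) this gives
$$\mathrm E\big[1_{\Omega_u}P_{m_u+\sqrt nA'_uV}(E)\big]\ge e^{-J_n(h)-O(\eta T)} .$$
By Lemma A.1 and (3.3), the left side is at most $Q_B(E)^{1-\eta}e^{O(\eta T)}$. Thus $Q_B(E)\ge e^{-J_n(h)-\Gamma}$, if $C$ is large enough. The event $E=\{Z_n(B)<e^{-J_n(h)-\Gamma}\}$ violates this inequality, and therefore has $P_0$-probability less than $2e^{-\Delta}$.

*Step 5: proof of (iii).* Let $S$ be the complement of the set in (iii). Then $J_n>J_n^*+4\Gamma$ on $S^{7\rho}$, and $J_n^*+4\Gamma\le T$. By (i), the part of $S$ inside the ball of radius $R$ contributes at most $e^{-J_n^*-3\Gamma}$ to $Z_n(S)$. The remaining part has prior mass at most $e^{-4T}$, and so contributes at most $e^{-3T}$, except with probability $e^{-T}$. Finally, (ii) applied to an $h$ with $J_n(h)\le J_n^*+\Gamma$ gives $Z_n(\mathbb B)\ge e^{-J_n^*-2\Gamma}$. ∎

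## 4. Smooth Truths

In this section $f_0\in\mathbb H$, and we call the elements of $\mathcal F\cap\mathbb H$ *smooth solutions*. At a smooth solution, the first term of $J_n$ vanishes, the second is constant in $n$, and the third is of order $n^p$. Put
$$W_*=\inf\{W(f):f\in\mathcal F\cap\mathbb H\}.$$

**Theorem 4.1** (Fixed Gaussian prior). *Suppose that Assumptions 2.1 and 2.2 hold and that $f_0\in\mathbb H$.*

*(i) For every smooth solution $f$, every $\varepsilon>0$ and all sufficiently small $r>0$, with probability tending to one,*
$$\big|n^{-p}\log Z_n(B(f,r))+c_pW(f)\big|\le\varepsilon .$$

*(ii) Let $\mathcal K\subset\mathbb B$ be a compact set that contains no $f\in\mathcal F$ with $W(f)\le W_*$. Then $\mathcal K$ has a neighbourhood $O$ such that, for some $c>0$ and with probability tending to one, $\Pi_n(O\mid Y^{(n)})\le e^{-cn^p}$.*

Two smooth solutions $f$ and $g$ produce exactly the same distribution of the data. Nevertheless, the posterior odds of small balls around them are
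$$\exp\big(-c_pn^p(W(f)-W(g)\pm\varepsilon')\big),$$
with $\varepsilon'$ arbitrarily small. Their prior norms play no role. Unless $f_0$ minimises $W$ among the smooth solutions, the posterior excludes a neighbourhood of $f_0$ with overwhelming confidence.

**Example 4.2.** In Example 2.4, replace the permeability $\kappa$ of a smooth solution by $\lambda\kappa$, with $\lambda<1$ close to one. This gives a smooth solution with strictly smaller $W$. Hence every smooth solution, including the truth, has a neighbourhood of exponentially small posterior mass.

In Example 2.5, suppose that the true source is nonzero, so that the true $u$ is nonzero. The smooth solutions $(-t,-\nabla^2u+e^{-t}u)$ with $t\to\infty$ show that $W_*=v_d$, whereas $W>v_d$ on all of $\mathcal F$. Thus the posterior leaves every compact set, and in particular every ball of $H_{s'}$ with $s'>s$.

The rescaled priors of Monard et al. (2021) and Giordano and Nickl (2020) prevent this escape. They make the last two terms of (1.2) comparable.

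**Theorem 4.3** (Rescaled Gaussian prior). *Under the assumptions of Theorem 4.1, let the prior be the law of $j_n^{-1/2}F$, where $j_n=n^{p/(1+p)}$. Then the functional*
$$I(f)=\tfrac12\|f\|_{\mathbb H}^2+c_pW(f)$$
*attains its minimum over $\mathcal F\cap\mathbb H$. For every $r>0$, the posterior mass within distance $r$ of the set of minimisers tends to one in probability.*

In Example 2.3 we have $j_n=n^{d/(2\alpha+2\gamma+d)}$, which is the usual scaling. The limit is thus not determined by the norm alone, unlike that of Tikhonov regularisation.

## 5. Truths Drawn from the Prior

Draws from the prior do not belong to $\mathbb H$, and for such truths the picture is reversed. The fine structure of $A(F)$ reveals the leading part of $K_F$, and this may separate the elements of the solution set.

**Theorem 5.1** (Consistency without identifiability). *Under Assumptions 2.1 and 2.2 there is a Borel set $\mathbb B_0$ of prior probability one such that*
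$$f,g\in\mathbb B_0\ \text{ and }\ A(f)=A(g)\quad\Longrightarrow\quad f\sim g .$$
*Suppose in addition that, within some Borel set of prior probability one, $A(f)=A(g)$ and $f\sim g$ together imply $f=g$. Then the posterior is consistent in $\mathbb B$ at $\Pi$-almost every $f_0$.*

**Example 5.2.** In Example 2.4, the functions $u$ and $\sigma_f$ determine $\kappa$ wherever $v\ne0$. This set is dense, by unique continuation (Aronszajn, 1957) for the nonconstant solution $x_1+u$ of the equation on $\mathbb R^d$.

In Example 2.5, they determine $\theta$ wherever $u\ne0$. This set is dense unless $g$ vanishes on an open set, which has prior probability zero. The equation then gives $g$.

In both examples the posterior is therefore consistent at almost every truth, although no truth is identifiable.

## 6. A Bilinear Problem

Theorem 4.1 says where the posterior is not. Part (iii) of Theorem 3.1 can also be used to find its limit. We do this for the recovery of two functions from a blurred version of their product, as in imaging with an unknown gain or illumination. In the setting of Example 2.3, fix $\gamma\ge0$ and $s>d/2$, and let
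$$A(f_1,f_2)=L^{-\gamma}(f_1f_2)\in H_0 .$$
The factors have independent priors with covariance $L^{-2\alpha}$, which do not depend on $n$. We assume that $f_0$ is infinitely differentiable, with $q=f_{0,1}f_{0,2}>0$, and put
$$f_*=(\sqrt q,\sqrt q).$$
In both theorems, $\alpha$ is any integer larger than a constant that depends only on $d$, $\gamma$ and $s$.

**Theorem 6.1** (Contraction to the wrong solution). *There exists $c>0$ such that, for both choices of sign,*
$$\Pi_n\big(f:\|f\pm f_*\|_\infty\le n^{-c}\ \big|\ Y^{(n)}\big)\to\tfrac12\quad\text{in probability}.$$

The data contain no information on the ratio $f_1/f_2$, yet the posterior becomes certain that it equals one. The smallest uniform credible band for $|f_1|$ has vanishing width, and its coverage tends to zero unless the true factors are equal.

Next suppose that a blurred version of the first factor is observed as well, so that the forward map is
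$$\tilde A(f)=\big(L^{-\gamma}(f_1f_2),\ L^{-\beta}f_1\big)\in H_0\times H_0 .$$
Now $f_0$ is the only solution. By interpolation and the identity
$$f_{0,1}(f_2-f_{0,2})=(f_1f_2-q)-(f_1-f_{0,1})f_2,$$
the inverse is Hölder continuous at $f_0$ on balls of $\mathbb H$, with constants that are polynomial in the radius.

**Theorem 6.2** (Inconsistency in an identifiable problem). *Let the forward map be $\tilde A$, with $\beta\ge4\alpha(\alpha+\gamma)/d$, and suppose that $f_{0,1}\ge f_{0,2}>0$. Then, for every $\varepsilon>0$,*
$$\Pi_n\Big(f:\int\min(|f-f_*|,1)\,dx>\varepsilon\ \Big|\ Y^{(n)}\Big)\to0\quad\text{in probability}.$$

The posterior of $f_1$ given only the second component of the data is consistent, by Theorem 6.1 of Gugushvili et al. (2020). Thus correctly modelled additional data destroy consistency. The proof shows why: it is cheaper to fit the second component by narrow spikes than to give up the balanced factorisation.

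## 7. Discussion and Comments

*The role of the parametrisation.* If $W$ is constant on $\mathcal F$, then Theorem 4.1 expresses no preference between solutions. This happens in Example 2.4 with $\kappa_0=0$. It also happens for the map $L^{-\gamma}e^{f_1+f_2}$, for which $f_1-f_2$ simply keeps its prior distribution. A link function, or a small lower bound on a coefficient, can therefore change the limit of the posterior completely. In a problem without uniqueness, constancy of $W$ over the smooth solutions is necessary for the posterior to keep mass near all of them. In problems such as those of Section 2, it can be checked from the principal symbol.

*Limitations.* The error $\Gamma$ is negligible only if the prior is smooth relative to the degree of ill-posedness. We have not optimised the lower bounds on $\alpha$, in particular in Section 6. In severely ill-posed problems the last term of (1.2) is typically logarithmic in $n$, and for priors of finite smoothness it is then smaller than $\Gamma$. We also do not describe the posterior within a level set of $W$.

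## 8. Proofs

### 8.1. Proof of Theorem 4.1

Take $R$ fixed, $T=T_0n^p$ for a large constant $T_0$, and $k=\lceil n^p/\log^2n\rceil$. Since $a>1/2$ we have $\rho\to0$. Since $4ap>1+p$,
$$n\rho^4\lesssim n^{1+2p-4ap}(\log n)^{8a}+n^{-1}=o(n^p).$$
Thus $\Delta\to\infty$ and $\Gamma=o(n^p)$.

Let $I_0=c_pW$ on $\mathcal F$, and $I_0=\infty$ elsewhere. For every $f$ and every $b<I_0(f)$ there is $r>0$ such that $J_n\ge bn^p$ on $B(f,2r)$, for all large $n$. For $f\in\mathcal F$ this follows from (2.2). For $f\notin\mathcal F$ it holds because the first term of $J_n$ is of order $n$ near $f$. Theorem 3.1(i) with $T_0>b$ now gives, with probability tending to one,
$$\log Z_n(B(f,r))\le-(b-o(1))n^p. \tag{8.1}$$

For a smooth solution $f$ we have $n^{-p}J_n(f)\to c_pW(f)$. Hence Theorem 3.1(ii) gives, for every $r>0$,
$$\log Z_n(B(f,r))\ge-(c_pW(f)+o(1))n^p. \tag{8.2}$$
This proves (i).

For (ii), cover $\mathcal K$ by finitely many balls that satisfy (8.1), each with some $b>c_pW_*$. Bound $Z_n(\mathbb B)$ from below by (8.2), at a smooth solution for which $c_pW(f)$ is smaller than all these values of $b$. ∎

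### 8.2. Proof of Theorem 4.3

Rescaling multiplies $\ell_k$ and $D_h$ by $j_n^{-1/2}$, and the squared norm of $\mathbb H$ by $j_n$. Since $(n/j_n)^p=j_n$, relation (2.2) shows that the last term of $J_n(h_n)/j_n$ tends to $c_pW(h)$ if $h_n\to h$. In particular, $\limsup J_n^*/j_n\le\inf_{\mathcal F\cap\mathbb H}I$.

Apply Theorem 3.1(iii) with $T=T_0j_n$ for large $T_0$, with $R$ fixed and large, and with $k=\lceil j_n/\log^2n\rceil$. Then $\rho\lesssim k^{-a}+n^{-1/2}$ and $n\rho^4\to0$, so that $\Gamma=o(j_n)$.

It remains to consider a sequence with $J_n(h_n)\le J_n^*+o(j_n)$. It is bounded in $\mathbb H$, so every subsequence has a further subsequence that converges in $\mathbb B$, to a limit $h$ with $\|h\|_{\mathbb H}\le\liminf\|h_n\|_{\mathbb H}$. Because $n\|A(h_n)-y\|_G^2=O(j_n)=o(n)$, we have $h\in\mathcal F$. Finally, $I(h)\le\liminf J_n(h_n)/j_n$, so that $h$ is a minimiser. ∎

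### 8.3. Proof of Theorem 5.1

We first show that for every pair $f\not\sim g$ there are $r>0$ and a Borel set $G_0\subset G$ such that
$$A(h)\in G_0\ \text{ for $\Pi$-almost all }h\in B(f,r),\qquad A(h)\notin G_0\ \text{ for $\Pi$-almost all }h\in B(g,r). \tag{8.3}$$

There are $c>0$ and infinitely many $j$ with $s_{4j}(K_f-K_g)\ge cj^{-1/p}$. Put $n=j^{1/p}$, which need not be an integer. After passing to a subsequence, and interchanging $f$ and $g$ if necessary, we have $n(K_f-K_g)\ge c$ on a subspace of dimension $2j$. Intersect this subspace with the orthogonal complement of the first $j$ eigenvectors of $K_f$. We obtain a subspace $G_j$ of dimension at least $j$, whose unit vectors $x$ satisfy
$$n\|D_g^*x\|^2+c\le n\|D_f^*x\|^2\le\|D_f\|_*^2. \tag{8.4}$$

Use the notation of the proof of Theorem 3.1, with $T=j$, $k=\lceil j/\log^2j\rceil$ and $R$ fixed and large. As in Section 8.1, $\rho\to0$ and $\Delta=o(j)$. Given $\varepsilon>0$, choose $r$ so that $\|D_u-D_f\|_*\le\varepsilon$ for $u\in B(f,2r)$ and $\|D_v-D_g\|_*\le\varepsilon$ for $v\in B(g,2r)$.

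Fix such $u,v\in\mathcal N$. Consider the vectors in $G_j$ that are orthogonal to $D_u\mathbb H_k$, and to the first $\lfloor j/8\rfloor$ left singular vectors of both $D_u-D_f$ and $D_v-D_g$. For large $j$ they form a subspace of dimension at least $j/2$, whose unit vectors satisfy
$$\|\bar D_u^*x\|\ge\sqrt n\|D_f^*x\|-8^{1/(2p)}\varepsilon,\qquad \|\bar D_v^*x\|\le\sqrt n\|D_g^*x\|+8^{1/(2p)}\varepsilon .$$
Fix $\varepsilon$ small. By (8.4), on this subspace the covariance of $\bar P_u$ is at least $1+c_1$ times that of $\bar P_v$, for a constant $c_1>0$. Whatever the means, the Hellinger affinity of these two Gaussian laws is therefore at most
$$\Big(\frac{2\sqrt{1+c_1}}{2+c_1}\Big)^{j/4}=e^{-c_2j}.$$

The likelihood ratio test gives an event $E_{uv}$ such that $\bar P_u(E_{uv}^c)$ and $\bar P_v(E_{uv})$ are at most $e^{-c_2j}$. For $E=\bigcup_u\bigcap_vE_{uv}$, both $\bar P_u(E^c)$ and $\bar P_v(E)$ are at most $e^{\Delta-c_2j}$, for all such $u$ and $v$. Apply Lemma A.1 with $\eta=1/2$ on each cell, using (3.3), and sum over the cells. This gives
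$$Q_{B(f,r)}(E^c)+Q_{B(g,r)}(E)\le4e^{-4j}+e^{O(\Delta)-c_2j/2}\to0 .$$

Now $P_{m_h}(E)=\varphi_j(A(h))$, for a measurable function $\varphi_j:G\to[0,1]$. Along a subsequence, $\varphi_j(A(h))$ tends to one for almost all $h\in B(f,r)$, and to zero for almost all $h\in B(g,r)$. Thus (8.3) holds with $G_0=\{z:\varphi_j(z)\to1\}$.

Since $\mathbb B\times\mathbb B$ is second countable, countably many of the products $B(f,r)\times B(g,r)$ cover the set $\{(f,g):f\not\sim g\}$. Removing the corresponding null sets in (8.3) from $\mathbb B$ gives $\mathbb B_0$.

Under the additional condition, $A$ is injective on a Borel set of prior probability one. The observation $Y^{(n)}$ is sufficient for a sample of $n$ independent copies of $Y^{(1)}$. Doob's theorem states that, in an identifiable i.i.d. model indexed by a Borel subset of a Polish space, the posterior is consistent at almost every parameter (Ghosal and van der Vaart, 2017, Section 6.2). This completes the proof. ∎

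### 8.4. Proofs of Theorems 6.1 and 6.2

Put
$$m=\alpha+\gamma,\qquad p=\frac d{2m},\qquad j=n^p,\qquad \nu=j^{1/(10d)},\qquad \mathcal W(b)=c_pv_d\int b(x)^p\,dx .$$
Throughout, $\alpha$ is fixed and large, and $n\to\infty$.

For both forward maps we have $M(R)\lesssim1+R$. Take $T=(2\mathcal W(2q)+2)j$, $R=4\ell_0\sqrt T$, $M\simeq\sqrt j$ and $k=\lceil j^{3/4}\rceil$. For a constant $c$ that does not depend on $\alpha$,
$$\rho\lesssim j^{c-3\alpha/(4d)}+n^{-1/2},\qquad nM^2\rho^4\lesssim j^{c-\alpha/d}+j/n .$$
Hence $\rho\le1/j$, $\Delta\simeq j^{3/4}\log n$ and $\Gamma=o(j/\nu)$. Once we know that $J_n^*\le T/2$, Theorem 3.1(iii) shows that the posterior concentrates within uniform distance $O(1/j)$ of the *near-minimisers*, the functions $h$ with $J_n(h)\le J_n^*+j/\nu$.

It remains to estimate $\Psi(\sqrt nD_h)$ uniformly in $h$, where $D_h$ and $K_h$ refer to the map $A$:
$$D_hv=L^{-\gamma}(h_2v_1+h_1v_2),\qquad K_h=L^{-\gamma}\big(h_1L^{-2\alpha}h_1+h_2L^{-2\alpha}h_2\big)L^{-\gamma}.$$
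We use coherent states, in the manner of Berezin (1972).

Let $\chi$ be a product of Fejér kernels of degree of order $\nu^2$, with frequencies of length at most $\nu^2$, normalised so that $\|\chi\|_0=1$. Then $\int|z|^2\chi(z)^2\,dz\lesssim\nu^{-4}$. For $x$ in the torus and $\zeta\in\mathbb Z^d$, put $e_{x,\zeta}(z)=\chi(z-x)e^{i\zeta\cdot z}$. We need four elementary facts. First, by Parseval's identity, for every nonnegative operator $X$,
$$\operatorname{Trace}X=\sum_\zeta\int\langle Xe_{x,\zeta},e_{x,\zeta}\rangle_0\,dx. \tag{8.5}$$
Second, by the moment bound on $\chi$,
$$\|(b-b(x))e_{x,\zeta}\|_0\lesssim\nu^{-2}\|\nabla b\|_\infty. \tag{8.6}$$
Third, if $|\zeta|\ge\nu^4$ and the frequencies of $w$ lie within $3\nu^2$ of $\zeta$, then for fixed $r\in\mathbb R$,
$$\|L^rw-|\zeta|^rw\|_0\lesssim\nu^{-2}|\zeta|^r\|w\|_0. \tag{8.7}$$
Fourth, uniformly for numbers $b$ in compact subsets of $(0,\infty)$,
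$$\tfrac12\sum_{|\zeta|\ge\nu^4}\psi(nb|\zeta|^{-2m})=c_pv_d\,b^pj+O(j/\nu). \tag{8.8}$$
Indeed, counting lattice points in balls, as in (B.2), evaluates the sum over all $\zeta\ne0$ with error $O(j^{1-1/d}\log n)$. The omitted terms contribute $O(\nu^{4d}\log n)$.

**Lemma 8.1.** *Let $h_1,h_2$ be real trigonometric polynomials with frequencies of length at most $\nu$, such that $|h|$ is bounded away from zero and infinity uniformly in $n$. Then*
$$\tfrac12\Psi(\sqrt nD_h)\le j\,\mathcal W(|h|^2)+O(j/\nu).$$

*Proof.* By Bernstein's inequality, $\|\nabla h\|_\infty\lesssim\nu$. Let $e=e_{x,\zeta}$ with $|\zeta|\ge\nu^4$, and put $\sigma=|h(x)|^2|\zeta|^{-2m}$. Apply (8.7) to each power of $L$ in $K_he$, and then (8.6). This gives $\|K_he-\sigma e\|_0\lesssim\sigma/\nu$.

Since $0\le\psi'(t)\le1/(1+t)$, we have $\psi(t')\le\psi(t)+|t'-t|/(1+t)$ for all $t,t'\ge0$. By the spectral theorem,
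$$\langle\psi(nK_h)e,e\rangle_0\le\psi(n\sigma)+O\big(\min(n\sigma,1)/\nu\big).$$
The sum of $\min(n\sigma,1)$ over $\zeta$ is $O(j)$. The frequencies $|\zeta|<\nu^4$ contribute $O(\nu^{4d}\log n)$ to (8.5). The lemma follows from (8.8). ∎

**Lemma 8.2.** *Suppose that $n\|h_1h_2-q\|_{-\gamma}^2+\|h\|_{\mathbb H}^2\le2T$. Then, for large $n$, we have $h=\pm\sqrt z\,(e^\omega,e^{-\omega})$, where $\|z-q\|_\infty\le1/j$ and $\|\nabla\omega\|_\infty\le\nu^{1/(2d)}$. Moreover, uniformly in such $h$,*
$$\tfrac12\Psi(\sqrt nD_h)\ge j\,\mathcal W\big(2q\min(\cosh2\omega,2)\big)-O(j/\nu).$$

*Proof.* Put $z=h_1h_2$. Since $H_\alpha$ is an algebra, $\|z\|_\alpha\lesssim j$. Interpolation with $\|z-q\|_{-\gamma}\lesssim\sqrt{j/n}$ gives
$$\|z-q\|_{d+1}\lesssim j^{1-(\alpha-d-1)/d}.$$
Hence $\|z-q\|_{C^1}\le1/j$. In particular, $h_1$ and $h_2$ have the same constant sign, and we can define $\omega=\frac12\log(h_1/h_2)$. Since $\|h\|_\infty\lesssim\sqrt j$, we have $\|\omega\|_\infty\lesssim\log j$.

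We use Moser's inequality (Taylor, 2011, Section 13.3): if $\Theta$ and its derivatives up to order $\alpha$ are bounded, then
$$\|\Theta(w)\|_\alpha\lesssim(1+\|w\|_\infty)^\alpha(1+\|w\|_\alpha).$$
It gives $\|1/z\|_\alpha\lesssim j$. The formula $\nabla\omega=(h_2\nabla h_1-h_1\nabla h_2)/(2z)$ then shows that $\|\omega\|_\alpha\lesssim j^2$. By interpolation,
$$\|\nabla\omega\|_\infty\lesssim\|\omega\|_{d+1}\lesssim j^{2(d+1)/\alpha}\log j=o(\nu^{1/(2d)}).$$

Now consider the $\mathbb R^2$-valued function
$$\tau=\frac{(h_2,h_1)}{|h|^2}=\pm\frac{(e^{-\omega},e^\omega)}{2\sqrt z\,\cosh2\omega}.$$
As a function of $(z,\omega)$ it has bounded derivatives of every order on the relevant range. Thus $\|\tau\|_\infty\lesssim1$, $\|\nabla\tau\|_\infty\lesssim\nu$ and $\|\tau\|_\alpha\lesssim j^3$.

Let $e=e_{x,\zeta}$ with $|\zeta|\ge\nu^4$. The function $v=\tau L^\gamma e$ satisfies $D_hv=e$. Therefore the spectral measure $\mu$ of $K_h$ at the unit vector $e$ satisfies $\int\lambda^{-1}d\mu(\lambda)\le\|v\|_\alpha^2$. The function $t\mapsto\psi(1/t)$ has derivative $-1/(t(1+t)^2)$, and so is decreasing and convex. By Jensen's inequality,
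$$\langle\psi(nK_h)e,e\rangle_0\ge\psi\big(n/\|v\|_\alpha^2\big). \tag{8.9}$$

By (8.7), $v=|\zeta|^\gamma e^{i\zeta\cdot}\,\tau\tilde\chi$, where $\tilde\chi$ has frequencies of length at most $\nu^2$ and $\|\tilde\chi-\chi(\cdot-x)\|_0\lesssim\nu^{-2}$. By (8.6) and the algebra property,
$$\|\tau\tilde\chi\|_0\le|h(x)|^{-1}+O(1/\nu),\qquad \|\tau\tilde\chi\|_\alpha\lesssim j^3\nu^{2\alpha}.$$
Write $\langle l\rangle=(1+|l|^2)^{1/2}$. For every frequency $l$ we have $\langle\zeta+l\rangle\le\max\big((1+1/\nu)|\zeta|,\ 2\nu\langle l\rangle\big)$. Consequently
$$|\zeta|^{-\gamma}\|v\|_\alpha\le(1+1/\nu)^\alpha|\zeta|^\alpha\|\tau\tilde\chi\|_0+(2\nu)^\alpha\|\tau\tilde\chi\|_\alpha\le|\zeta|^\alpha\big(|h(x)|^{-1}+O(1/\nu)\big),$$
because $j^3\nu^{3\alpha}\le\nu^{4\alpha-1}$ for $\alpha>30d$.

As $|h|^2=2z\cosh2\omega$, it follows that $\|v\|_\alpha^2\le|\zeta|^{2m}(1+O(1/\nu))/b(x)$, with $b=2q\min(\cosh2\omega,2)$. Insert this in (8.9), and apply (8.5) and (8.8). ∎

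*Proof of Theorem 6.1.* The Fourier truncation of $f_*$ at frequency $\nu$ differs from $f_*$ in $\mathbb H$ by less than any power of $n$. By Lemma 8.1,
$$J_n^*\le j\,\mathcal W(2q)+O(j/\nu)\le T/2 .$$
By Lemma 8.2, every near-minimiser therefore satisfies $\int\min(\omega^2,1)\,dx\lesssim1/\nu$.

Put $t=\min(\|\omega\|_\infty,1)$. Then $|\omega|\ge t/2$ on a ball of radius $t\nu^{-1/(2d)}/2$, so that $t^{d+2}\nu^{-1/2}\lesssim1/\nu$. Thus every near-minimiser is within uniform distance $O(\nu^{-1/(2d+4)})$ of $f_*$ or $-f_*$. The two limits have equal posterior mass, since the posterior is invariant under $f\mapsto-f$. ∎

*Proof of Theorem 6.2.* Now $J_n$ refers to $\tilde A$. Its derivative on $\mathbb H$ is $\tilde D_h=(D_h,D')$, where $D'v=L^{-\beta}v_1$. Since $\beta>\gamma$, Lemma B.1(iii) gives, for fixed $\varepsilon\in(0,1)$,
$$\Psi(\sqrt nD_h)\le\Psi(\sqrt n\tilde D_h)\le\Psi\big(\sqrt nD_{h/(1-\varepsilon)}\big)+o(j). \tag{8.10}$$

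Let $\vartheta$ be a smooth function on the torus with $0\le\vartheta\le2/\varepsilon$, with mean one, and with support of measure at most $\varepsilon$. Put $\mu=\lfloor j^{1/(4\alpha)}\rfloor\le\sqrt\nu$, and define
$$g_1(x)=\sqrt{q(x)}+\big(f_{0,1}(x)-\sqrt{q(x)}\big)\,\vartheta(\mu x),\qquad g_2=q/g_1 .$$
Because $f_{0,1}\ge f_{0,2}$, we have $g_1\ge\sqrt q$. Hence $\|g\|_{C^i}\lesssim\mu^i$ for every $i$, and in particular $\|g\|_{\mathbb H}^2\lesssim\sqrt j$.

The difference $g_1-f_{0,1}$ is a fixed smooth function times $\vartheta(\mu\,\cdot)-1$, which has no frequencies of length less than $\mu$. By the choice of $\beta$,
$$n\|g_1-f_{0,1}\|_{-\beta}^2\lesssim n\mu^{-2\beta}\lesssim1 .$$
Furthermore, $g=f_*$ outside a set of measure $\varepsilon$, on which $|g|\lesssim1/\varepsilon$. Therefore
$$\mathcal W(|g|^2)\le\mathcal W(2q)+O(\varepsilon^{1-2p}).$$

The Fourier truncation of $g$ at frequency $\nu$ differs from $g$ in $\mathbb H$ by less than any power of $n$. Apply (8.10) and Lemma 8.1 to this truncation, and then let $\varepsilon\downarrow0$. Since $2p<1$, we find that $\limsup J_n^*/j\le\mathcal W(2q)$.

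By Lemma 8.2 and the first inequality in (8.10), the near-minimisers satisfy $\int\min(\omega^2,1)\,dx\to0$, uniformly. Their sign is positive, because
$$\Big|\int(h_1-f_{0,1})\,dx\Big|\le\|h_1-f_{0,1}\|_{-\beta}\lesssim\sqrt{j/n}\to0 .$$
Hence they converge in measure to $f_*$. ∎

## Appendix A. Gaussian Shifts

Recall that $P_m$ is the law of $m+\xi$, for $m\in G$.

**Lemma A.1.** *Let $m$ and $m'$ be random elements of $G$ with $\|m-m'\|_G\le r$ on an event $\Omega$. Then, for every event $E$ in the sample space and $0<\eta<1$,*
$$\mathrm E[1_\Omega P_m(E)]\le\big(\mathrm E[1_\Omega P_{m'}(E)]\big)^{1-\eta}e^{r^2/(2\eta)} .$$

*Proof.* For fixed $m$ and $m'$, the $L^{1/\eta}(P_{m'})$-norm of $dP_m/dP_{m'}$ is $\exp\big((1/\eta-1)\|m-m'\|_G^2/2\big)$. Hölder's inequality gives $P_m(E)\le P_{m'}(E)^{1-\eta}e^{r^2/(2\eta)}$ on $\Omega$. Now apply Jensen's inequality. ∎

**Lemma A.2.** *Let $b\in G$, let $D$ be a Hilbert–Schmidt operator into $G$, and let $\bar P$ be the Gaussian law with mean $b$ and covariance $I+DD^*$. Put*
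$$\Lambda=-\log\frac{d\bar P}{dP_0},\qquad \mathcal E=\tfrac12\Psi(D)+\tfrac12\min_w\big(\|b+Dw\|_G^2+\|w\|^2\big).$$
*Then, for $0<\eta\le1/2$, $t>0$ and both signs,*
$$P_0\big(\pm(\Lambda-\mathcal E)>2\eta\mathcal E+t/\eta\big)\le e^{-t}.$$

*Proof.* Work in an eigenbasis of $DD^*$, with eigenvalues $\lambda_i$. Put $\kappa_i=\lambda_i/(1+\lambda_i)$ and $\beta_i=b_i/(1+\lambda_i)$. Then
$$2\mathcal E=\sum_i\Big(\psi(\lambda_i)+\frac{b_i^2}{1+\lambda_i}\Big),\qquad \mathcal E-\Lambda=\sum_i\Big(\frac{\kappa_i}2(X_i^2-1)+\beta_iX_i\Big),$$
where the coordinates $X_i$ are independent standard normal under $P_0$. For $|s|<1$, the logarithm of the moment generating function of the $i$th term is
$$-\tfrac12\log(1-s\kappa_i)-\frac{s\kappa_i}2+\frac{s^2\beta_i^2}{2(1-s\kappa_i)}\le\frac{s^2}{1-|s|}\Big(\frac{\kappa_i^2}4+\frac{\beta_i^2}2\Big).$$
Since $\psi(\lambda_i)=-\log(1-\kappa_i)-\kappa_i\ge\kappa_i^2/2$, the sum over $i$ is at most $s^2\mathcal E/(1-|s|)$. Apply Markov's inequality with $s=\pm\eta$. ∎

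## Appendix B. Singular Values

Ky Fan's inequality $s_{i+j-1}(D+D')\le s_i(D)+s_j(D')$ implies that, for $0<\varepsilon<1$,
$$N(t;D+D')\le N\big(t;D/(1-\varepsilon)\big)+N(t;D'/\varepsilon). \tag{B.1}$$
By Fubini's theorem and the beta integral,
$$\Psi(\sqrt nD)=\int_0^\infty\psi'(t)\,N(n/t;D)\,dt,\qquad \psi'(t)=\frac t{(1+t)^2},\qquad \int_0^\infty\psi'(t)\,t^{-p}\,dt=2c_p. \tag{B.2}$$

**Lemma B.1.** *Let $D$ and $D'$ be Hilbert–Schmidt operators.*

*(i) $|\sqrt{\Psi(D)}-\sqrt{\Psi(D')}|\le\|D-D'\|_{HS}$.*

*(ii) Restricting $D$ to a closed subspace of codimension $k$ decreases $\Psi(D)$ by an amount between $0$ and $k\log(1+\|D\|^2)$.*

*(iii) $\Psi(D+D')\le\Psi(D/(1-\varepsilon))+\Psi(D'/\varepsilon)$, for $0<\varepsilon<1$.*

*Proof.* Since $\psi(t)\ge\frac12t^2/(1+t)^2$, the derivative of $s\mapsto\sqrt{\psi(s^2)}$ is at most $\sqrt2s/(1+s^2)\le1$. Part (i) follows from the inequality $\sum_j(s_j(D)-s_j(D'))^2\le\|D-D'\|_{HS}^2$ of Mirsky (1960). For (ii), the $j$th singular value of the restriction lies between $s_{j+k}(D)$ and $s_j(D)$. Part (iii) follows from (B.1) and (B.2). ∎

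**Lemma B.2.** *Under Assumption 2.2, the limit $W(f)$ exists for every $f\in\mathbb B$, the function $W$ is continuous, and (2.2) holds. Furthermore, $\limsup_{t\to\infty}t^{-p}\#\{j:t\,s_j(K_f-K_g)>1\}$ and the corresponding lower limit are continuous in $(f,g)$.*

*Proof.* We have $N(t;D)\le t^p\|D\|_*^{2p}$. Hence (B.1) gives
$$N(t;D_g)\le N\big((1-\varepsilon)^{-2}t;D_f\big)+\varepsilon^{-2p}t^p\|D_g-D_f\|_*^{2p},$$
and the same inequality with $f$ and $g$ interchanged. It follows that the upper and lower limits of $t^{-p}N(t;D_f)$ are continuous in $f$. They agree on a dense set, and therefore everywhere. The same two inequalities show that $n^{-p}N(n/t;D_{g_n})\to t^{-p}W(f)$ if $g_n\to f$. Then (2.2) follows from (B.2) by dominated convergence.

Finally, the inequality $s_{2j-1}(XX')\le s_j(X)s_j(X')$ shows that $\sup_jj^{1/p}s_j(K_g-K_f)\to0$ as $g\to f$. The first part of the argument therefore applies also to the differences $K_f-K_g$. ∎

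## References

Agapiou, S., Larsson, S. and Stuart, A. M. (2013). Posterior contraction rates for the Bayesian approach to linear ill-posed inverse problems. *Stochastic Process. Appl.* 123.

Aronszajn, N. (1957). A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. *J. Math. Pures Appl.* 36.

Baxter, G. (1956). A strong limit theorem for Gaussian processes. *Proc. Amer. Math. Soc.* 7.

Berezin, F. A. (1972). Covariant and contravariant symbols of operators. *Math. USSR Izv.* 6.

Birman, M. Sh. and Solomyak, M. Z. (1977). Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols. *Vestnik Leningrad. Univ.* 13.

Bochkina, N. and Green, P. J. (2011). Consistency and efficiency of Bayesian estimators in generalised linear inverse problems. arXiv:1110.3015.

Caro, P., Helin, T. and Lassas, M. (2019). Inverse scattering for a random potential. *Anal. Appl.* 17.

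Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. *Adv. Math.* 299.

Dashti, M., Law, K. J. H., Stuart, A. M. and Voss, J. (2013). MAP estimators and their consistency in Bayesian nonparametric inverse problems. *Inverse Problems* 29.

Diaconis, P. and Freedman, D. (1986). On the consistency of Bayes estimates. *Ann. Statist.* 14.

Ghosal, S. and van der Vaart, A. W. (2017). *Fundamentals of Nonparametric Bayesian Inference.* Cambridge University Press.

Giordano, M. and Nickl, R. (2020). Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. *Inverse Problems* 36.

Giordano, M. and Szabó, B. (2026). On adaptive posterior contraction rates in Bayesian nonlinear statistical inverse problems. arXiv:2612.42746.

Gugushvili, S., van der Vaart, A. W. and Yan, D. (2020). Bayesian linear inverse problems in regularity scales. *Ann. Inst. Henri Poincaré Probab. Stat.* 56.

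Hwang, C.-R. (1980). Laplace's method revisited: weak convergence of probability measures. *Ann. Probab.* 8.

Knapik, B. T., van der Vaart, A. W. and van Zanten, J. H. (2011). Bayesian inverse problems with Gaussian priors. *Ann. Statist.* 39.

Lassas, M., Päivärinta, L. and Saksman, E. (2008). Inverse scattering problem for a two dimensional random potential. *Comm. Math. Phys.* 279.

Levin, A., Weiss, Y., Durand, F. and Freeman, W. T. (2009). Understanding and evaluating blind deconvolution algorithms. *Proc. IEEE CVPR.*

MacKay, D. J. C. (1992). Bayesian interpolation. *Neural Comput.* 4.

Mirsky, L. (1960). Symmetric gauge functions and unitarily invariant norms. *Quart. J. Math.* 11.

Monard, F., Nickl, R. and Paternain, G. P. (2021). Consistent inversion of noisy non-Abelian X-ray transforms. *Comm. Pure Appl. Math.* 74.

Nickl, R. (2023). *Bayesian Non-linear Statistical Inverse Problems.* EMS Press.

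Poirier, D. J. (1998). Revising beliefs in nonidentified models. *Econometric Theory* 14.

Ponge, R. (2023). Connes' integration and Weyl's laws. *J. Noncommut. Geom.* 17.

Ray, K. (2013). Bayesian inverse problems with non-conjugate priors. *Electron. J. Stat.* 7.

Rue, H., Martino, S. and Chopin, N. (2009). Approximate Bayesian inference for latent Gaussian models by using integrated nested Laplace approximations. *J. R. Stat. Soc. Ser. B* 71.

Stuart, A. M. (2010). Inverse problems: a Bayesian perspective. *Acta Numer.* 19.

Szabó, B. T., van der Vaart, A. W. and van Zanten, J. H. (2013). Empirical Bayes scaling of Gaussian priors in the white noise model. *Electron. J. Stat.* 7.

Taylor, M. E. (2011). *Partial Differential Equations III*, second edition. Springer.

Villain, J., Bidaux, R., Carton, J.-P. and Conte, R. (1980). Order as an effect of disorder. *J. Physique* 41.

Vollmer, S. J. (2013). Posterior consistency for Bayesian inverse problems through stability and regression results. *Inverse Problems* 29.

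Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory.* Cambridge University Press.
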